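# Exact asymptotics of central moments and tails in exponential last-passage percolation, uniformly in all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emrah, Georgiou and Ortmann bounded the $p$-th central moment of the exponential last-passage time to within a factor $C^p$, for directions in a fixed cone. We determine this moment up to a factor $e^{O(1/p)}$, uniformly over all $p\ge1$ and all $m\times n$ rectangles with $m,n\ge2$. To do so we find both tails, with their prefactors and constants, uniformly in $m$, $n$ and the size of the deviation. We also show that the lower-tail large deviation rate gives an exact upper bound at every finite size. For example, $\mathbb P(G_{n,n}\le 4n-sn^{1/3})\le e^{-s^3/192}$ for all $n\ge1$ and $s\ge0$, and $1/192$ is optimal.

## 1. Previous results

Place i.i.d. $\mathrm{Exp}(1)$ weights $\omega_v$ on $\mathbb Z_{>0}^2$. Let $G=G_{m,n}$ be the largest weight of an up-right path from $(1,1)$ to $(m,n)$. By symmetry we take $m\ge n$. Put
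$$\gamma=(\sqrt m+\sqrt n)^2,\quad \sigma=\frac{\gamma^{2/3}}{(mn)^{1/6}},\quad a=m-n,\quad r=\frac{mn}{m+n},\quad \varepsilon=\frac{\sqrt{mn}}{m+n}.$$
Then $n/2\le r<n$ and $0<\varepsilon\le1/2$. Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ and $\asymp$ are absolute.

The main theorem of Emrah, Georgiou and Ortmann [EGO, Theorem 2.1] states that, for $m/n\le1/\delta$ and $p\ge1$,
$$\mathbb E|G-\gamma|^p\le C(\delta)^p\,p^{2p/3}\max\{p,m+n\}^{p/3}.$$
It rests on the bound $\mathbb P(G\le\gamma-s\sigma)\le e^{-cs^{3/2}}$, which they improve to $e^{-cs^3}$ on the diagonal. The strongest other results that I know are as follows.

- **Orders.** Ledoux and Rider [LR] proved tail bounds with the optimal exponents for general $m,n$, without sharp constants. A matching lower bound for the lower tail is in [BGHK]. Such bounds control moments only up to a factor $C^p$.

- **Leading constants.** The upper tail is at most the exponential of minus its rate function [Jo]. Its moderate deviation constant is $4/3$ [EJS]. For bounded $m/n$, the lower tail is $e^{-(1+o(1))s^3/12}$ by [BBBK], with the upper bound proved for $s\le n^{1/6-\delta}$ and the lower bound for $s\le n^{1/9-\delta}$. See [BDMMZ] and [MLG, Appendix C] for the range $s\le cn^{2/3}$. The leading order of lower-tail large deviations is in [VMB, WZ].

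- **Lower-tail prefactors.** Deift, Its and Krasovsky [DIK] obtained the prefactor and constant for $m=n$, with error $O(s^{-3/2})+o(1)$. See [LMC] for fixed $m-n$. For geometric weights, [BCMS] gives the constant terms of both tails for a fixed aspect ratio and a fixed macroscopic deviation.

- **Upper-tail prefactors.** These are known for a fixed aspect ratio or a fixed potential [Fo, EKS].

## 2. Results

For $t>\gamma$ put $b=t-m-n$ and $\Delta=b^2-4mn$. Define
$$J(t)=\int_\gamma^t\frac{\sqrt{\Delta(\tau)}}{\tau}\,d\tau=\sqrt\Delta-m\log\frac{(t+a+\sqrt\Delta)^2}{4mt}-n\log\frac{(t-a+\sqrt\Delta)^2}{4nt},\tag{1}$$
$$D=\frac{m^mn^ne^{-m-n}}{(m-1)!\,(n-1)!}.$$
Stirling's bounds give $e^{-1/(12r)}\le 2\pi D/\sqrt{mn}\le1$. The function $J$ is convex, since $J''/J'=b/\Delta-1/t>0$.

**Theorem 1 (moments).** Let $m\ge n\ge2$, $p\ge1$ and $|\mu-\gamma|\le K\sigma$. Let $t_p>\max\{\mu,\gamma\}$ be the unique solution of $(t-\mu)J'(t)=p$. Then
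$$\mathbb E|G-\mu|^p=\mathcal M_p\,e^{O(1/p)},\qquad \mathcal M_p=\frac{D\,(t_p-\mu)^p\,e^{-J(t_p)}}{\Delta(t_p)}\sqrt{\frac{2\pi}{J''(t_p)+p(t_p-\mu)^{-2}}}.$$
The implied constant depends only on $K$.

Taking $\mu=\gamma$ and $p=1$ gives $|\mathbb EG-\gamma|\le C\sigma$. So the theorem also covers $\mu=\mathbb EG$, with an absolute constant.

**Corollary 2.** Let $m\ge n\ge2$.

(a) For $1\le p\le n$,
$$\mathbb E|G-\gamma|^p=\frac{\sigma^p}{4\sqrt{3\pi p}}\Big(\frac p{2e}\Big)^{2p/3}\exp O\Big(\frac1p+\frac{p^{5/3}}{n^{2/3}}\Big).$$

(b) The norm $\|G-\gamma\|_p$ is $\asymp\sigma p^{2/3}$ for $p\le n$, is $\asymp\sqrt{mp}$ for $n\le p\le m$, and is $\asymp p$ for $p\ge m$.

(c) If $p\to\infty$ and $p=o(n^2)$, then $\|(\gamma-G)_+\|_p\sim(4p/e)^{1/3}\sigma$, uniformly in $m$.

For $0<t\le\gamma$, let $y\in(0,1]$ be the unique solution of
$$t=\frac{y\,(m+n+2y\sqrt{mn})^2}{(\sqrt m+y\sqrt n)(\sqrt n+y\sqrt m)}.\tag{2}$$
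Put
$$x=\frac{1-y^2}{1+2\varepsilon y},\qquad M=1+6\varepsilon y+3y^2+2\varepsilon y^3,\qquad \kappa=r^2x^3M,$$
$$\begin{aligned}I(t)={}&-mn\log y-\frac{mn}2(1-y^2)-\frac{r\varepsilon tx^2}{y}+\frac{a^2}2\log(m+n+2y\sqrt{mn})\\&-ma\log(\sqrt m+y\sqrt n)+na\log(\sqrt n+y\sqrt m).\end{aligned}\tag{3}$$

**Theorem 3 (lower tail).** Let $m\ge n\ge1$ and $0<t=\gamma-s\sigma\le\gamma$.

(a) We have $\mathbb P(G\le t)\le e^{-I(t)}$. If $m=n$, then $I(t)\ge s^3/12$.

(b) With $\zeta$ the Riemann zeta function,
$$\mathbb P(G\le t)=\frac{e^{\zeta'(-1)}}{(1+\kappa)^{1/24}}\exp\Big\{-I(t)+O\Big(\frac1{1+\kappa}\Big)\Big\}.$$

(c) We have $\kappa\asymp\min\{s^3,n^2\}$. For $s\le cn^{2/3}$, both $2\kappa$ and $12I(t)$ equal $s^3(1+O(sn^{-2/3}))$.

When $m=n$ we have $\sigma^3=16n$, so (a) gives the inequality in the abstract. Parts (b) and (c) show that its constant is optimal.

**Theorem 4 (upper tail).** Let $m\ge n\ge1$ and $t>\gamma$. Put $U(t)=Dt\Delta^{-3/2}e^{-J(t)}$ and $\xi=tb\Delta^{-3/2}$. Then $\xi\le1/J(t)$, and
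$$e^{-10\xi}\,U(t)\le\mathbb P(G>t)\le U(t).$$

**What is new.** To my knowledge, the following have not appeared before.

- Theorem 1 replaces the factor $C(\delta)^p$ by $e^{O(1/p)}$, is two-sided, and needs no cone.
- Theorem 3(a) is a finite-size inequality with the exact rate, with no prefactor and no threshold.
- Theorem 3(b) is one formula for all aspect ratios and all deviations. Its error is $O(s^{-3}+n^{-2})$, which improves on [DIK] even for $m=n$.
- Theorem 4 has explicit error bounds valid for all $m,n,t$.

The proofs use the random matrix representation, not the coupling method of [EGO]. The main step is a maximum principle for the Legendre transform of a Painlevé V equation.

## 3. Known facts used

Write $F(t)=\mathbb P(G\le t)$ and $R(t)=tF'(t)/F(t)$.

**(F1)** [Jo, Proposition 1.4]. $G$ has the law of $\max_i\lambda_i$, where $\lambda\in(0,\infty)^n$ has density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_i\lambda_i^ae^{-\lambda_i}$. This point process is determinantal, with the Christoffel–Darboux kernel of the Laguerre polynomials.

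**(F2)** [TW]; see [LC, (2.13a)] for this form. For $t>0$,
$$(tR'')^2=\big(R-(t-m-n)R'\big)^2+4R'^2(R-tR'-mn).$$

**(F3)** By rescaling in (F1) and Selberg's integral,
$$F(t)=t^{mn}\,\mathbb E[e^{-tT}]\prod_{j=0}^{n-1}\frac{j!}{(m+j)!}.$$
Here $T=\sum_i\lambda_i$ under the density on $[0,1]^n$ proportional to $\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_i\lambda_i^a$.

**(F4)** Barnes' expansion: for $k\ge1$,
$$\sum_{j=0}^{k-1}\log j!=\tfrac12k^2\log k-\tfrac34k^2+\tfrac k2\log2\pi-\tfrac1{12}\log k+\zeta'(-1)+O(k^{-2}).$$

We also use Prékopa's theorem that marginals of log-concave functions are log-concave.

## 4. The lower-tail inequality

### 4.1 The rate function

For $0\le u\le n$ and $t>0$, let
$$z(u)=(\sqrt{m-u}+\sqrt{n-u})^2,\qquad h(u)=uz(u),\qquad R_*(t)=\max_{0\le u\le n}\{h(u)-tu\}.$$
Since $z$ is decreasing and concave, $h$ is strictly concave.

For $x\in[0,1]$, define
$$q=\sqrt{1-x+\varepsilon^2x^2},\qquad y=q-\varepsilon x,\qquad w=1+2\varepsilon y.$$
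Direct calculation gives
$$xw=1-y^2,\qquad qw=y+\varepsilon+\varepsilon y^2,\qquad \frac{dy}{dx}=-\frac w{2q}.$$
So $y$ decreases from $1$ to $0$. Also $0\le y\le q\le1$ and $1\le w\le M\le8$, with $w\le2$.

At $u=rx$ we have $(m-u)(n-u)=mnq^2$. Hence $h(rx)=r\sqrt{mn}\,f(x)$, where
$$f=\frac{1-y^2}\varepsilon,\qquad f'=\frac{yw}{\varepsilon q},\qquad f''=-\frac M{2q^3}\le-\frac12.\tag{4}$$

The derivative $h'$ decreases from $\gamma$ to $0$ on $[0,r]$. For $0<t\le\gamma$, the maximum defining $R_*$ is therefore attained at $u=rx$, where $t=\sqrt{mn}\,f'(x)$. This equation is (2). At this point
$$h(u)=mn(1-y^2),\qquad R_*'(t)=-u,\qquad R_*(t)/t=r\varepsilon x^2/y.$$
Consequently
$$\int_t^\gamma\frac{R_*(\tau)}\tau\,d\tau=mn\int_t^\gamma(1-y(\tau)^2)\,d\log\tau-R_*(t)=I(t).\tag{5}$$
The last equality follows by inserting (2) and integrating by partial fractions in $y$.

### 4.2 Proof of Theorem 3(a)

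**Lemma 5.** For all $t>0$ and $0\le u\le n$, we have $R(t)>h(u)-tu$.

*Proof.* Let $z=z(u)$. If $z\le t$, the claim follows from $R>0$. Otherwise, let $\varrho$ be the density in (F1) and put $W=\sum_i(z-\lambda_i)^{-1}$. Symmetrizing the terms from the Vandermonde factor gives
$$\sum_i\partial_i\Big(\frac{\lambda_i}{z-\lambda_i}\varrho\Big)=\big(zW^2-(z-a)W+n\big)\varrho.$$
Integrate over $[0,t]^n$. The faces $\lambda_i=0$ contribute nothing, and the faces $\lambda_i=t$ contribute $tF'(t)/(z-t)$ in total. Since $z-a=2\sqrt{z(n-u)}$, we obtain
$$\frac{R(t)}{z-t}=u+\mathbb E\Big[\big(\sqrt z\,W-\sqrt{n-u}\big)^2\ \Big|\ \max_i\lambda_i\le t\Big]>u.\qquad\square$$

This identity is a loop equation with a hard wall. Such equations are used for asymptotic expansions in [BEMN]. Here we use only the sign of the square.

Lemma 5 and (5) give $-\log F(t)\ge\int_t^\gamma R\,d\tau/\tau\ge I(t)$. If $m=n$, then $R_*(t)=(4n-t)^2/16$. Using $\tau\le4n$ in (5) gives $I(t)\ge(4n-t)^3/(192n)=s^3/12$. $\square$

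**Remark.** Adding nonnegative boundary weights only increases $G$. So Theorem 3(a) also holds for all the boundary models of [EGO].

### 4.3 Proof of Theorem 3(c)

By (4), $s\sigma=\sqrt{mn}\int_0^xM/(2q^3)\,dx$. On $[0,1/2]$ the functions $y,q,M$ are uniformly Lipschitz and bounded below. At $x=0$ they equal $1$, $1$ and $4\gamma/(m+n)$. Thus, for $x\le1/2$,
$$x=\frac{s\sigma}{2\varepsilon\gamma}e^{O(x)}\asymp sn^{-2/3},\qquad \kappa=\frac{s^3}2e^{O(x)},\qquad \frac{R_*}t=\frac{s^2}{4\sigma}e^{O(x)}.$$
Integrating the last relation gives the claim for $I$. If $x\ge1/2$, then $s\ge cn^{2/3}$ and $\kappa\asymp n^2$. $\square$

## 5. Proof of Theorem 3(b)

### 5.1 The Legendre transform of the Painlevé equation

Put $u(t)=-R'(t)$ and $H=R+tu$. Then (F2) reads
$$(tu')^2=(H-(m+n)u)^2+4u^2(H-mn).$$
When $0\le u\le n$, this factors as
$$(tu')^2=\big(H-h(u)\big)\Big(H-h(u)+4u\sqrt{(m-u)(n-u)}\Big).\tag{6}$$

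**Lemma 6.** We have $u'<0$ on $[0,\infty)$. At $t=0$, $(u,H)=(r,mn)$. As $t\to\infty$, $(u,H)\to(0,0)$.

*Proof.* By (F3), $R$ is analytic near $[0,\infty)$, with $R(0)=mn$ and $u'(0)=-2\operatorname{Var}T<0$. Equation (F2) at $t=0$ gives $u(0)=r$.

The variables $\log\omega_v$ have a log-concave joint density, and $\log G$ is a convex function of them. By Prékopa's theorem, $\tau\mapsto F(e^\tau)$ is log-concave. Hence $u\ge0$.

As long as $u\le n$, Lemma 5 gives $H>h(u)$. By (6), $u'$ cannot then vanish. So $u'<0$ throughout.

Finally, $R$ is decreasing and $\int_1^\infty R\,dt/t<\infty$, so $R\to0$. Also $tu(t)\le2R(t/2)\to0$. $\square$

We may therefore regard $H$ as a function of $u\in[0,r]$. It satisfies $dH/du=t$, it is strictly concave, and $R(t)=\max_u\{H(u)-tu\}$. Write
$$H(rx)=r\sqrt{mn}\,\big(f(x)+\delta(x)\big).$$
Then $\delta$ is continuous on $[0,1]$ and $\delta(0)=\delta(1)=0$. On $(0,1)$ it is smooth and positive, with $f'+\delta'>0$ and $f''+\delta''<0$. Equation (6) becomes
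$$\delta(\delta+4xq)=\frac{\varepsilon^2}{r^2}\Big(\frac{f'+\delta'}{f''+\delta''}\Big)^2.\tag{7}$$

### 5.2 Two applications of the maximum principle

**Lemma 7.** For $0\le x\le1$, we have $\delta(x)\le2\sqrt x/r$.

*Proof.* Put $\ell=2/r$. Suppose that $\delta-\ell\sqrt x$ has a positive maximum, necessarily at an interior point. There $\delta'=\ell/(2\sqrt x)$ and
$$|f''+\delta''|\ge\frac1{2q^3}+\frac\ell{4x^{3/2}}.$$
Since $\varepsilon f'\le2$, the AM–GM inequality gives
$$\varepsilon\,\frac{f'+\delta'}{|f''+\delta''|}\le\Big(\frac{8q^3x^{3/2}}\ell\Big)^{1/2}+x.$$
So the right side of (7) is at most $4\ell qx^{3/2}+\ell^2x^2/2$. The left side exceeds $4\ell qx^{3/2}+\ell^2x$, a contradiction. $\square$

Define
$$\eta(x)=\frac1{r^2x^3},\qquad \phi=\frac{yw}Mq^{3/2},\qquad \delta_0=\frac{\varepsilon^2}{4xqr^2}\Big(\frac{f'}{f''}\Big)^2=\frac{\phi^2}{r^2x}.$$

**Lemma 8.** If $\eta(x)\le c$, then $\delta(x)=\delta_0(x)(1+O(\eta(x)))$.

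*Proof.* We compare $\delta$ with $\delta_\pm=\delta_0(1\pm N\eta)$ for a constant $N$ chosen below.

*Derivative bounds.* We have $|y'|,|q'|\le1/q$ and $y''=q''=(\varepsilon^2-\frac14)q^{-3}$. As a function of $y$, the ratio $yw/M$ has uniformly bounded first and second derivatives. Hence
$$0\le\phi\le yq^{3/2},\qquad|\phi'|\le Cq^{1/2},\qquad|\phi''|\le Cq^{-3/2}.$$
It follows that $\phi^2+|(\phi^2)'|\le Cy$ and $|(\phi^2)''|\le C$. Also $f'\ge y$, $|f''|\ge1/2$ and $y\le q$. Therefore, on $(0,1)$,
$$\frac{|\delta_\pm'|}{f'}+\frac{|\delta_\pm''|}{|f''|}+\frac{|\delta_\pm|}{4xq}\le\nu:=C_1\eta(1+N\eta),\tag{8}$$
where $C_1$ does not depend on $N$.

*Choice of constants.* Choose $C_2\ge1$ with $\phi^2\ge2/C_2$ on $[0,1/2]$. Put $N=C_2\eta_0^{-3/2}$. For $\eta\le\eta_0$,
$$\nu\le C_1(\eta_0+C_2\eta_0^{1/2}),\qquad \frac\nu{N\eta}\le C_1(N^{-1}+\eta_0).$$
Fix an absolute $\eta_0\in(0,1)$ so small that these give $\nu\le1/10$ and $5\nu\le N\eta$.

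We prove the lemma with $c=\eta_0/8$. If some $x\le1$ has $\eta(x)\le c$, then the point $x_0$ with $\eta(x_0)=\eta_0$ satisfies $x_0\le1/2$. We show that $\delta_-\le\delta\le\delta_+$ on $[x_0,1]$.

*Endpoints.* At $x=1$ all three functions vanish. At $x_0$ we have $\delta_-\le0$, and by Lemma 7,
$$\delta_+\ge\frac{2N\eta_0}{C_2r^2x_0}=\frac{2\sqrt{x_0}}r\ge\delta.$$

*Upper bound.* Suppose that $\delta-\delta_+$ has a positive interior maximum. There $\delta'=\delta_+'$ and $\delta''\le\delta_+''$. By (7) and (8),
$$\delta\le\delta_0\Big(\frac{1+\nu}{1-\nu}\Big)^2\le\delta_0(1+5\nu)\le\delta_+,$$
a contradiction.

*Lower bound.* Suppose that $\delta-\delta_-$ has a negative interior minimum. There $0<\delta<\delta_-\le4xq\nu$ and $\delta'=\delta_-'$. Also $0<-(f''+\delta'')\le(1+\nu)|f''|$. So (7) gives
$$\delta\ge\delta_0\frac{(1-\nu)^2}{(1+\nu)^3}\ge\delta_0(1-5\nu)\ge\delta_-,$$
again a contradiction. $\square$

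### 5.3 Returning to $R$

**Lemma 9.** Let $x=x(t)$ be as in Section 4.1, and $\eta=\eta(x)$. There is an absolute $\eta_1\in(0,1)$ such that, for $\eta\le\eta_1$,
$$R(t)-R_*(t)=r\sqrt{mn}\,\delta_0(x)(1+O(\eta)).$$

*Proof.* Let $B(v)=f(x)+f'(x)(v-x)-f(v)$. By (4), $B(v)\ge(v-x)^2/4$. The two Legendre representations give
$$\frac{R(t)-R_*(t)}{r\sqrt{mn}}=\max_{0\le v\le1}\{\delta(v)-B(v)\}.$$
Taking $v=x$ and using Lemma 8 gives the lower bound.

Now let $v$ be a maximizer. Then $(v-x)^2/4\le\delta(v)\le2\sqrt v/r$, that is,
$$(v/x-1)^2\le8\sqrt{\eta v/x}.$$
For small $\eta$ this forces $x/2\le v\le2x$. Between $x$ and $v$ we then have $|(\sqrt{\delta_0})'|\le C\sqrt\eta$. By the Cauchy–Schwarz inequality,
$$\delta_0(v)\le\Big(\sqrt{\delta_0(x)}+C\sqrt{\eta B(v)}\Big)^2\le(1+2C^2\eta)\Big(\delta_0(x)+\tfrac12B(v)\Big).$$
Lemma 8 at $v$ now gives $\delta(v)-B(v)\le(1+C'\eta)\delta_0(x)$, provided $\eta$ is small. $\square$

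### 5.4 Integration

Let $\Phi(t)=-\log F(t)-I(t)$. By Section 4, $\Phi\ge0$ and $\Phi'=-(R-R_*)/t<0$.

Following the idea of [DIK], we fix the constant of integration at $t=0$. As $t\to0$, we have $y\sim t\sqrt{mn}/(m+n)^2$ and $R_*\to mn$. So (3) gives
$$-I(t)-mn\log t\ \to\ \tfrac12\big(m^2\log m+n^2\log n-(m+n)^2\log(m+n)\big)+\tfrac32mn.$$
Comparing with (F3) and (F4) yields
$$\Phi(0+)=\tfrac1{12}\log r-\zeta'(-1)+O(r^{-2}).\tag{9}$$

Next, $dM/dx=-3w^2$ and $M-xw^2=4yqw$. Hence
$$r\sqrt{mn}\,\delta_0\Big|\frac{d\log t}{dx}\Big|=r\sqrt{mn}\,\delta_0\frac{|f''|}{f'}=\frac{ywq}{2xM}=\frac1{24}\frac d{dx}\log(x^3M).$$
This quantity is at most $1/x$, and $x^3M=1$ at $x=1$. If $\eta\le\eta_1$, integrating Lemma 9 over $(0,t)$ and using (9) gives
$$\Phi(t)=\tfrac1{24}\log\kappa-\zeta'(-1)+O(\eta).$$
Since $\kappa=M/\eta\asymp1/\eta$, this proves Theorem 3(b) when $\eta\le\eta_1$.

If $\eta>\eta_1$, then $\kappa=O(1)$, so it suffices to show $\Phi(t)=O(1)$. When $r^{-2}<\eta_1$, there is $t_1<t$ at which $\eta=\eta_1$, and $0\le\Phi(t)\le\Phi(t_1)=O(1)$. Otherwise $r\asymp1$, and $0\le\Phi(t)\le\Phi(0+)=O(1)$ by (9). $\square$

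## 6. Proof of Theorem 4

Throughout, $t>\gamma$, so $t>b>\sqrt\Delta$. We have
$$-\frac{\xi'}\xi=\frac{3b}\Delta-\frac1t-\frac1b\ge\frac b\Delta,\qquad \xi=\frac b{\Delta J'}\le\frac1{(t-\gamma)J'}\le\frac1J.\tag{10}$$

**Step 1: a Riccati equation.** Let $P,Q$ be the monic Laguerre polynomials of degrees $n$ and $n-1$ for the weight $t^ae^{-t}$. The standard differentiation and recurrence formulas give
$$tP'=nP+mnQ,\qquad tQ'=(t-m)Q-P.$$
Put $S=t(P'Q-PQ')=P^2-bPQ+mnQ^2$. Then $tS'=(t-a)S-tPQ$. By the Christoffel–Darboux formula, the one-point intensity $\rho>0$ of (F1) satisfies
$$t\rho=\frac{S\,t^ae^{-t}}{(m-1)!(n-1)!},\qquad g:=-(t\rho)'=\frac{PQ\,t^ae^{-t}}{(m-1)!(n-1)!}.$$

Let $v_\pm=(b\pm\sqrt\Delta)/2$. Then $S=(P-v_+Q)(P-v_-Q)>0$. The second factor is positive for large $t$, so both factors are positive on $(\gamma,\infty)$.

Also $Q>0$ there. Otherwise, at the largest zero of $Q$ we would have $tQ'=-P<0$, which is impossible for a monic polynomial.

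Put $v=P/Q$, $d=v-v_+>0$ and $d_0=tv_+/\Delta$. From $tv'=(v-v_+)(v-v_-)$ and $v_+'=v_+/\sqrt\Delta$ we get
$$td'=d^2+\sqrt\Delta\,(d-d_0).\tag{11}$$
As $t\to\infty$, $v=b+1+O_{m,n}(1/t)$. So $d\to1$, $d_0\to1$ and $\xi\to0$. Moreover,
$$\frac{d_0'}{d_0}=\frac1t+\frac1{\sqrt\Delta}-\frac{2b}\Delta\in\Big(-\frac{2b}\Delta,0\Big).$$

**Step 2: the bounds $d_0(1-3\xi)\le d\le d_0$.** Wherever $d\ge d_0$, (11) gives $(d-d_0)'>0$. Since $d-d_0\to0$ at infinity, there is no such point.

Wherever $d\le d_0(1-3\xi)$, use $d_0\le\xi\sqrt\Delta$ in (11). This gives
$$d'\le-\frac{2\xi d_0\sqrt\Delta}t=-\frac{2bd_0}\Delta<d_0'<\big(d_0(1-3\xi)\big)'.$$
The difference $d-d_0(1-3\xi)$ also tends to $0$, so there is no such point either.

**Step 3: integration.** From the equations for $P$ and $Q$,
$$-\frac{tg'}g=v-\frac{mn}v=\sqrt\Delta+d\Big(1+\frac{v_-}v\Big).$$
Since $d/v\le t/\Delta\le\xi$, we have
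$$(1-\xi)\frac b{v_+}\le\frac bv\le1+\frac{v_-}v\le\frac b{v_+}.$$
Together with Step 2 and (10), this gives
$$0\le\big(\log(g\sqrt\Delta\,e^J)\big)'\le4\xi b/\Delta\le-4\xi'.$$
By (1), $g\sqrt\Delta\,e^J\to D$ as $t\to\infty$. Hence $De^{-4\xi}\le g\sqrt\Delta\,e^J\le D$.

For $k=2,3$,
$$-\big(t\Delta^{-k/2}e^{-J}\big)'=\Delta^{-(k-1)/2}e^{-J}\big(1+k\xi-\Delta^{-1/2}\big).$$
The last factor lies in $[1,e^{k\xi}]$, and $\xi$ is decreasing. Apply this first to $t\rho=\int_t^\infty g$ and then to $\Lambda:=\int_t^\infty\rho$. The result is
$$e^{-9\xi}U\le\Lambda\le U.$$

Finally, $\mathbb P(G>t)\le\Lambda$ by the first moment bound. Also $F(t)=\prod_j(1-\theta_j)\le e^{-\Lambda}$, where $\theta_j\in[0,1]$ are the eigenvalues of the kernel restricted to $(t,\infty)$. Since $D\le b$, we have $\Lambda\le U\le\xi$. Thus
$$\mathbb P(G>t)\ge1-e^{-\Lambda}\ge\Lambda e^{-\Lambda}\ge e^{-10\xi}U.\qquad\square$$

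## 7. Moments

Put $L=4\sqrt{mn}$. Then $\sigma\le L\le\gamma$, $\sigma/L\asymp n^{-2/3}$ and $\Delta=(t-\gamma)(t-\gamma+L)$. Also
$$J'(\gamma+s\sigma)=\frac{2\sqrt s}\sigma\cdot\frac{\sqrt{1+s\sigma/L}}{1+s\sigma/\gamma}.\tag{12}$$

We first show that the lower tail is uniformly lighter than the upper tail. This is the only place where $n\ge2$ is needed. (For $n=1$, $G$ is a gamma variable.)

**Lemma 10.** If $n\ge2$ and $X\ge0$, then $F(\gamma-X)\le Ce^{-J(\gamma+5X/4)}$.

*Proof.* We may assume $X<\gamma$. Put $Y=X/L$. By concavity, $z(u)\ge\gamma-uL/n$ on $[0,n]$. Taking $u=n\theta$ in the definition of $R_*$ gives, for every $\theta\in[0,1]$,
$$\frac d{dX}I(\gamma-X)\ge\frac L\gamma\,n\theta(Y-\theta).$$
On the other hand,
$$\frac d{dX}J(\gamma+5X/4)\le\frac L\gamma\cdot\frac85\sqrt{Y(Y+1)}.$$
For $Y\ge7$, take $\theta=1$ and use $2(Y-1)\ge\frac85(Y+\frac12)$. For $(37/n)^{2/3}\le Y\le7$, take $\theta=Y/7$. In both cases the first derivative is at least the second.

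The remaining range has $X\le C\sigma$, and there $J(\gamma+5X/4)=O(1)$ by (12). Hence $I(\gamma-X)\ge J(\gamma+5X/4)-C$. Now apply Theorem 3(a). $\square$

### 7.1 Proof of Theorem 1

In this proof, constants may depend on $K$. Let $t_0=\gamma+(2K+1)\sigma$ and
$$\psi=(t-\mu)J',\qquad \alpha=1+(t-\mu)J''/J',\qquad A=Dt\Delta^{-3/2}.$$
With $\alpha_p=\alpha(t_p)$, the definition of $\mathcal M_p$ can be rewritten as
$$\mathcal M_p=p\,(t_p-\mu)^pA(t_p)e^{-J(t_p)}\sqrt{2\pi/(p\alpha_p)}.\tag{13}$$

**Step 1: uniform estimates.** A dot denotes differentiation in $\log(t-\mu)$, so that $\dot J=\psi$ and $\dot\psi=\alpha\psi$.

Let $t\ge t_0$ and $k\in\{0,\gamma-L,\gamma\}$. The derivative of $\log(t-k)$ is $\theta=(t-\mu)/(t-k)\in(0,3/2]$, and $\dot\theta=\theta-\theta^2$. Hence $\log\psi$ and $\log A$ have bounded derivatives of orders $1$, $2$ and $3$.

Moreover $1\le\alpha\le3$, and $\xi\le3/(2\psi)$ by (10). By (12), $\psi(t_0)$, $A(t_0)$ and $J(t_0)$ are all $\asymp1$.

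It follows that, for $p\ge p_0$ with $p_0$ a large constant,
$$c\sigma p^{1/3}\le t_p-\mu\le C\sigma p,\qquad J(t_p)\le p+C,\qquad p^{-C}\le A(t_p)\le C.\tag{14}$$
In particular $\mathcal M_p\ge(c\sigma p^{1/3})^p$. So any term of size $(C\sigma)^p$ is $O(\mathcal M_p/p)$.

**Step 2: the positive part, for $p\ge p_0$.** Put $\tau=\log\frac{t-\mu}{t_p-\mu}$ and $\Theta=p\tau-J(t)+J(t_p)$. Up to an error $(C\sigma)^p$, the moment $\mathbb E(G-\mu)_+^p$ equals
$$p\int_{t_0}^\infty(t-\mu)^{p-1}\mathbb P(G>t)\,dt=p(t_p-\mu)^pU(t_p)\int_{t\ge t_0}e^\Theta\,\frac{A(t)}{A(t_p)}\,\frac{\mathbb P(G>t)}{U(t)}\,d\tau.$$

Since $\alpha\ge1$, we have $\Theta\le-p(e^\tau-1-\tau)$. Also $A(t)/A(t_p)\le e^{C|\tau|}$ and $\mathbb P(G>t)\le U(t)$. So the range $|\tau|>p^{-1/3}$ contributes $O(e^{-cp^{1/3}})$ to the last integral.

For $|\tau|\le p^{-1/3}$, Theorem 4 and Taylor's formula show that the integrand is
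$$e^{-p\alpha_p\tau^2/2}\Big(1+c_1\tau+c_3p\tau^3+O\big(p^{-1}+\tau^2+p\tau^4+p^2\tau^6\big)\Big),$$
where $c_1,c_3$ are bounded and independent of $\tau$. The odd terms integrate to zero. By (13),
$$\mathbb E(G-\mu)_+^p=\mathcal M_p(1+O(1/p)).$$

**Step 3: the negative part, for $p\ge p_0$.** Choose $C_3$ so large that $X\ge C_3\sigma$ implies
$$\gamma+\tfrac54(X-K\sigma)\ge\mu+\tfrac65X\ge t_0.$$
For such $X$, Lemma 10 gives $F(\mu-X)\le Ce^{-J(\mu+6X/5)}$. Therefore
$$\mathbb E(\mu-G)_+^p\le(C_3\sigma)^p+C(5/6)^p\,p\int_{t_0}^\infty(t-\mu)^{p-1}e^{-J(t)}\,dt.$$
By the bound on $\Theta$, the last term is at most $C(5/6)^p\mathcal M_p/A(t_p)$. By (14), the right side is $O(\mathcal M_p/p)$. This proves the theorem for $p\ge p_0$, after enlarging $p_0$ if necessary.

**Step 4: the range $1\le p\le p_0$.** It suffices to show that both sides are $\asymp\sigma^p$. By Theorem 4 and the case $p=p_0$,
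$$c\sigma\le\sigma\,\mathbb P(G>t_0)\le\|G-\mu\|_p\le\|G-\mu\|_{p_0}\le C\sigma.$$
The positive numbers $(t_p-\mu)/\sigma$ and $\sqrt{(t_p-\gamma)/\sigma}$ are bounded above, because $t_p\le t_{p_0}$. Their product is $\asymp1$ by (12), so each is $\asymp1$. Then (13) gives $\mathcal M_p\asymp\sigma^p$. $\square$

### 7.2 Proof of Corollary 2

Take $\mu=\gamma$ and $X=t_p-\gamma$. Then
$$p=\frac{X^{3/2}(X+L)^{1/2}}{X+\gamma},\qquad \alpha_p=\frac32+\frac X{2(X+L)}-\frac X{X+\gamma},\qquad A(t_p)=\frac D{p(X+L)}.$$

(b) By (13), (14) and Step 4, $\|G-\gamma\|_p\asymp X$. Solving the first equation in the ranges $X\le L$, $L\le X\le\gamma$ and $X\ge\gamma$ gives the three orders.

(a) For $p\le n$, we have $X/L=O(\theta)$ with $\theta=(p/n)^{2/3}$. By (12), up to factors $e^{O(\theta)}$,
$$X=\sigma(p/2)^{2/3},\qquad J(t_p)=2p/3,\qquad\alpha_p=3/2,\qquad A(t_p)=1/(8\pi p).$$
Substituting these into (13) gives the claim.

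(c) For the lower bound, take $s=(4p)^{1/3}=o(n^{2/3})$. Theorem 3 gives
$$\mathbb E(\gamma-G)_+^p\ge(s\sigma)^pe^{-(1+o(1))p/3}.$$

For the upper bound, fix a small $\theta>0$. For $s\le\theta n^{2/3}$ we have $I(\gamma-s\sigma)\ge(1-C\theta)s^3/12$. By (5), $I$ is convex, so $I(\gamma-s\sigma)\ge c\theta^2n^{4/3}s$ for larger $s$. Theorem 3(a) gives
$$\sigma^{-p}\,\mathbb E(\gamma-G)_+^p\le\Big(\frac{12}{1-C\theta}\Big)^{p/3}\Gamma(1+p/3)+\frac{\Gamma(1+p)}{(c\theta^2n^{4/3})^p}.$$
The $p$-th root of the last term is $o(p^{1/3})$, because $p=o(n^2)$. Apply Stirling's formula and let $\theta\to0$. $\square$
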